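\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\PP{{\mathcal P}}
\def\lk{\operatorname{lk}}

\title{Minor theory for positive braids and baskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that incompressible inclusion is a well-quasi-order on the fibre surfaces of positive braid links, with no bound on the number of strands. In the larger class of positive basket surfaces, we find an infinite antichain of genus one. This settles three questions of Baader, Dehornoy and Liechti.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the minor relation on two classes of fibre surfaces in~$\R^3$. A subsurface $\Sigma'$ of a Seifert surface $\Sigma$ is called incompressible if no component of $\Sigma \setminus \Sigma'$ is an open disc. A Seifert surface $\Sigma_1$ is a minor of $\Sigma_2$, written $\Sigma_1<\Sigma_2$, if an isotopy carries it to an incompressible subsurface of~$\Sigma_2$. This relation is reflexive and transitive. It is a well-quasi-order on a class of surfaces if every infinite sequence in the class has a term that is a minor of a later term.

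A positive braid word in $B_n$ is non-split if it involves all the generators $\sigma_1,\ldots,\sigma_{n-1}$. Its canonical Seifert surface, made of one disc per strand and one band per letter, is then a fibre surface~\cite{St}. In 2012, Baader and Dehornoy asked whether the canonical surfaces of positive braids are well-quasi-ordered, and conjectured that they are not~\cite[Question~4.1]{BD}. The problem was taken up by Baader, Dehornoy and Liechti~\cite[Question~1]{BDL}. Our main result is a positive answer.

\begin{theorem} \label{braids}
Let $\Sigma_1,\Sigma_2,\Sigma_3,\ldots \subset \R^3$ be fibre surfaces of non-split positive braids, on arbitrary numbers of strands. Then $\Sigma_i<\Sigma_j$ for some $i<j$.
\end{theorem}

For a bounded number of strands, this follows from Higman's lemma~\cite{H}, as noted in~\cite{BD}. The closest earlier result without such a bound is the approximate version~\cite[Theorem~1]{BDL}: for each $r<1$, two of the surfaces $\Sigma_i,\Sigma_j$ have a common connected minor $\Sigma$ with $|\chi(\Sigma)| \geq r|\chi(\Sigma_i)|$. Theorem~\ref{braids} is the limiting case $r=1$. Other well-quasi-ordered classes include the fibre surfaces of algebraic links~\cite{BDL} and, by work of Dehornoy, Lunel and de~Mesmay, the arborescent plumbings of Hopf bands~\cite{DLM}.

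One motivation for the problem is the genus defect $\Delta g=g-g_4$, where $g_4$ is the topological 4-genus. On fibre surfaces, $\Sigma_1<\Sigma_2$ implies $\Delta g(\partial \Sigma_1) \leq \Delta g(\partial \Sigma_2)$, see~\cite{BFLL,DLM}. Liechti showed that the condition $\Delta g \leq N$ has finitely many forbidden minors among positive braid knots~\cite{Li}. We obtain the same for links, and for every minor-closed property. As in~\cite{DLM}, the proof is combinatorial enough to give decidability as well.

\begin{corollary} \label{forbidden}
Every minor-closed property of fibre surfaces of non-split positive braids is characterized by finitely many forbidden minors, and there exists an algorithm that decides it from a positive braid word. This applies to the property $\Delta g(\partial \Sigma) \leq N$, for each fixed $N \in \N$.
\end{corollary}

Our second result concerns positive basket surfaces, which are obtained from a disc by successively plumbing positive Hopf bands along chords of that disc~\cite{Ru2}. They have a description in terms of strongly quasipositive braids, i.e. products of the bands
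$$\sigma_{i,j}=(\sigma_i \cdots \sigma_{j-2})\sigma_{j-1}(\sigma_i \cdots \sigma_{j-2})^{-1}, \qquad 1 \leq i<j \leq n.$$
By a theorem of Banfield~\cite[Theorem~5.2]{Ban}, the positive baskets are exactly the fibre surfaces of the braids $\delta_n \beta \in B_n$, where $\delta_n=\sigma_1 \cdots \sigma_{n-1}$ and $\beta$ is strongly quasipositive. They include the surfaces of Theorem~\ref{braids}. Questions~2 and~3 of~\cite{BDL} ask, for these two descriptions, whether the class is well-quasi-ordered. The answer is negative.

\begin{theorem} \label{baskets}
There exist infinitely many pairwise incomparable positive basket surfaces of genus one. In particular, the fibre surfaces of the braids $\delta_n \beta$, with $n$ arbitrary and $\beta \in B_n$ strongly quasipositive, are not well-quasi-ordered.
\end{theorem}

The genus cannot be lowered to zero, see Remark~\ref{planar}. For the larger class of all quasipositive fibre surfaces, an infinite antichain was proposed in a preprint of Breen and Capovilla-Searle~\cite{BC}; our argument is independent of theirs. By~\cite[Theorem~2]{BDL}, replacing $\delta_n$ by $\delta_n^{\lfloor n/N \rfloor}$, for a fixed $N$, restores the well-quasi-order. We leave the case of a constant exponent open.

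\begin{question} Is there an integer $k \geq 2$ such that the fibre surfaces of the braids $\delta_n^k \beta$, with $n$ arbitrary and $\beta \in B_n$ strongly quasipositive, are well-quasi-ordered?
\end{question}

The proof of Theorem~\ref{braids} occupies Sections~2 to~4. Its plan comes from the graph minor theory of Robertson and Seymour~\cite{RS}, see also~\cite{GGW}: exclude a grid, decompose along small cuts, and use Menger's theorem to pass through the superfluous parts. Recent results of this kind for plane graphs and Eulerian digraphs can be found in~\cite{LM,CKK}. For surfaces, disjoint paths alone are not enough, since the bands that follow them might be twisted or linked. We deal with this by an operation on positive braids called stretching. Theorem~\ref{baskets} is proved in Section~5, by encoding a classical antichain of permutations in linking numbers.

\section{Stretching braids}

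We picture the canonical surface of a word in the bands $\sigma_{i,j}$ as a row of meridian discs $D_1,\ldots,D_n$ of a solid cylinder, joined by half-twisted bands that run outside the cylinder. The order of the letters is the angular order of the bands. The following standard moves change the surface by an isotopy~\cite{Ru1,Ru2}: a cyclic permutation of the word; the exchange of consecutive letters $\sigma_{i,j},\sigma_{k,l}$ whose intervals $[i,j],[k,l]$ are disjoint or strictly nested; the band slides
\begin{equation} \label{slide}
\sigma_{i,j}\sigma_{j,k}=\sigma_{j,k}\sigma_{i,k}=\sigma_{i,k}\sigma_{i,j} \qquad (i<j<k);
\end{equation}
and the insertion of a new disc, joined to an adjacent disc by a single band.

For positive braids, we use a cylindrical version of Rudolph's fence diagrams. Let $(z,\theta)$ be the coordinates on $\R \times S^1$. The words left and right refer to~$z$, and $\theta$ is called the angle. For $j \in \Z$, \emph{strand}~$j$ is the circle $\{j\} \times S^1$, oriented by~$\theta$. A \emph{rung} in column~$i$ is a segment $[i,i+1] \times \{\theta\}$; it stands for a letter~$\sigma_i$. Sets of rungs are always finite, with pairwise distinct angles. A \emph{fence} on $n$ strands is a set $W$ of rungs in the columns $1,\ldots,n-1$. It spells a cyclic positive word in~$B_n$, possibly split, with canonical surface $\Sigma(W)$. Two fences on $n$ strands are \emph{isomorphic} if there is a bijection between their rungs that preserves the columns and the cyclic order of the rung ends on each strand.

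\begin{lemma} \label{iso}
Isomorphic fences have isotopic surfaces.
\end{lemma}

\begin{proof}
We move the rungs of one fence to those of the other, column by column. Suppose that the columns before column~$j$ are in place. Since the cyclic orders on strand~$j$ agree, there is an isotopy of $S^1$ that fixes the angles of the rungs in column $j-1$ and brings those in column~$j$ into place. Apply it to all the columns $j,j+1,\ldots$. Two rungs can pass each other during this motion only if their columns differ by at least two.
\end{proof}

A \emph{cut} of a set of rungs $W$ is a step function $f \colon S^1 \to \Z+\frac12$ whose graph misses the rungs, and whose finitely many jumps are equal to $\pm 1$ and occur away from the angles of the rungs. We complete the graph by segments at the jumps, so that it becomes a simple closed curve. Every rung lies to its left or to its right. If $f$ descends from $c+\frac12$ to $c-\frac12$ at the angle~$\theta$, the point $(c,\theta)$ is called a \emph{gate}. Thus the gates are the points where a strand passes from the left of $f$ to its right. The \emph{size} $|f|$ is the number of gates, i.e. half the total variation of~$f$.

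To \emph{stretch} $W$ along $f$, translate all the rungs to the right of $f$ by one unit to the right, and add the rung $[c,c+1] \times \{\theta\}$ for every gate $(c,\theta)$. We denote the result by~$W^f$. If $W$ is a fence on $n$ strands, we require $\frac12 \leq f \leq n+\frac12$, and view $W^f$ as a fence on $n+1$ strands. For example, $(\sigma_1^2\sigma_2^2)^2$ has a cut of size two with values $\frac32$ and~$\frac52$, and stretching along it gives $(\sigma_1^2\sigma_2\sigma_3^2)^2$. The constant cuts $\frac12$ and $n+\frac12$ just add a strand without rungs. In general, a cut may wander across many strands.

\begin{lemma} \label{stretch}
For a fence $W$ and a cut $f$ as above, $\Sigma(W)$ is isotopic to a subsurface of $\Sigma(W^f)$.
\end{lemma}

\begin{proof}
Call strand $c$ crossed if $\min f<c<\max f$. A run of a crossed strand $c$ is the closed interval of angles from a gate on that strand to the next ascent of $f$ across~$c$. The runs of $c$ are pairwise disjoint. If $c+1$ is also crossed, each of them lies in the interior of a run of $c+1$. A rung with an end on $c$ is to the right of $f$ if and only if its angle lies in a run of~$c$.

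We treat the runs one at a time. Given a run $I$ of $c$, insert a new disc $D_I$ immediately to the right of $D_c$, and join it to $D_c$ by a band $b$ at the end of~$I$. Write $c'$ for the position of the new disc, so that $b=\sigma_{c,c'}$. By~\eqref{slide}, we have
$$\sigma_{p,c}\,b=b\,\sigma_{p,c'} \quad (p<c), \qquad \sigma_{c,q}\,b=b\,\sigma_{c',q} \quad (q>c').$$
Moreover, $b$ can be exchanged with every band that ends on neither of the two discs. So we can slide $b$ backwards to the gate at the beginning of~$I$. This transfers to $D_I$ all the bands that were attached to $D_c$ within~$I$. When all the runs have been treated, the disc $D_c$ of a crossed strand carries only bands at gates and bands coming from rungs to the left of~$f$.

Now shrink each $D_I$ to a thin neighbourhood of its boundary arc over~$I$. Move the discs $D_j$ with $j>\max f$ one unit to the right. Finally, for each run $I$ of a strand $c$, move $D_I$ to the position $c+1$. If strand $c+1$ is not crossed, this position is vacant. If it is crossed, then no band is attached to $D_{c+1}$ near~$I$, and we make room for $D_I$ by first shrinking $D_{c+1}$ away from its boundary arc over~$I$.

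After this isotopy, all the discs are disjoint subdiscs of the meridian discs at $1,\ldots,n+1$. The bands to the left of $f$ have not moved, those to the right have moved by one unit, and every gate $(c,\theta)$ contributes a band from $c$ to $c+1$ at the angle~$\theta$. This is a subsurface of $\Sigma(W^f)$.
\end{proof}

We write $W \preceq W'$ if the fence $W'$ is obtained from the fence $W$ by a finite sequence of isomorphisms, insertions of rungs, and stretches.

\begin{lemma} \label{minor}
If $W,W'$ are non-split and $W \preceq W'$, then $\Sigma(W)<\Sigma(W')$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{iso} and~\ref{stretch}, we may place $\Sigma(W)$ in the interior of $\Sigma(W')$. Suppose that a boundary component $K$ of $\Sigma(W)$ bounds a disc in the complement. It is not the only boundary component, since $\Sigma(W')$ contains no closed surface. Hence $[K] \neq 0$ in $H_1(\Sigma(W))$. As $[K]$ vanishes in $H_1(\Sigma(W'))$, it lies in the kernel of the Seifert form of $\Sigma(W)$. This is impossible, because the Seifert form of a fibre surface is unimodular.
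\end{proof}

Theorem~\ref{braids} is thereby reduced to the following combinatorial statement.

\begin{theorem} \label{fences}
The relation $\preceq$ is a well-quasi-order on non-split fences.
\end{theorem}

\section{Pieces and threads}

We will decompose fences along cuts. Write $f \ll g$ if $\max f<\min g$. A \emph{piece} $P=(f,W,g)$ is a set of rungs $W$ with two cuts $f \ll g$, such that all the rungs lie between $f$ and~$g$. The gates of $f$ and $g$ are called left and right gates. As part of the data, they are numbered $1,\ldots,|f|$ and $1,\ldots,|g|$, in cyclic order. The strands of $P$ are those with $\min f<j<\max g$, and its \emph{nodes} are the gates and the rung ends. A cut $h$ of $W$ is \emph{inner} if $f \ll h \ll g$. We view a fence $W$ on $n$ strands as the piece $(\frac12,W,n+\frac12)$.

Two pieces are isomorphic if, after an integer translation, they have the same strands, and there is a bijection between their rungs which, together with the numberings of the left and right gates, matches the nodes on each strand and preserves their cyclic order. We extend $\preceq$ to pieces: it is generated by isomorphisms, insertions of rungs, and stretches $(f,W,g) \mapsto (f,W^h,g+1)$ along inner cuts~$h$. Accidental coincidences of angles are tacitly removed by a small perturbation.

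If the numbered gates of a non-constant cut lie on the strands $c_1,\ldots,c_s$, we call $(c_1,\ldots,c_s)$, up to a common translation, its \emph{shape}. Between consecutive gates, a cut only ascends. So the shape determines the cut, up to translation and orientation-preserving reparametrization of~$S^1$. Note that $P \preceq P'$ implies that $P$ and $P'$ have the same left shape and the same right shape.

When the right shape of $P$ is the left shape of $Q$, we can make the two numbered cuts coincide and take the union of the pieces. This is the product~$PQ$. On a strand crossed by the common cut, between one gate and the next, we meet first the nodes of $Q$ and then those of~$P$. Hence the isomorphism class of $PQ$ depends only on those of $P$ and $Q$. The product is associative. An insertion or a stretch in a factor is an insertion or a stretch in the product, so
\begin{equation} \label{product}
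P \preceq P' \text{ and } Q \preceq Q' \quad \Longrightarrow \quad PQ \preceq P'Q'.
\end{equation}

A \emph{thread} of a piece $(f,W,g)$ is an embedded path from a left gate to a right gate that stays between $f$ and $g$, and follows strands in their positive direction and rungs from left to right. Extend each thread at its two ends by rays of constant angle, going to $z=-\infty$ and $z=+\infty$. These rays run outside the piece, so disjoint threads extend to disjoint lines along which $z$ is non-decreasing. Such lines meet all the circles $\{z\} \times S^1$ in the same cyclic order. We conclude:
\begin{itemize}
\item[$(*)$] Pairwise disjoint threads meet each strand in at most one arc each. These arcs, and also the right gates of the threads, come in the cyclic order of the left gates.
\end{itemize}

\begin{lemma} \label{menger}
Let $(f,W,g)$ be a piece. If every cut $h$ of $W$ with $f \leq h \leq g$ has size at least $s$, then the piece has $s$ pairwise disjoint threads.
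\end{lemma}

\begin{proof}
We define a directed graph. Its vertices are the rung ends and the points where $f$ or $g$ crosses a strand. Its edges are the rungs, directed to the right, and the oriented arcs of strands between $f$ and $g$ that join consecutive vertices. No edge starts at an ascent of $f$, and no edge ends at an ascent of~$g$. So the directed paths from the vertices on $f$ to those on $g$ are the threads. The gates have degree one and all degrees are at most three, so edge-disjoint threads are disjoint. Let $m$ be the maximal number of disjoint threads. By Menger's theorem, there is a set $Z$ of vertices, containing all those on $f$ and none on $g$, such that exactly $m$ edges leave~$Z$. We turn $Z$ into a cut of size at most~$m$.

Colour the points of all strands as follows. The points to the left of $f$ and the vertices in $Z$ are black. The points to the right of $g$ and the other vertices are white. Along an edge contained in a strand, the colour changes once if the two ends have different colours, and is constant otherwise. The changes take place at distinct, generic angles. Any strand that is still uncoloured is made black. Let $t$ be the number of edges leaving $Z$ that are contained in strands. As the strands are circles, there are exactly $2t$ changes of colour.

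Let $B$ be the closure of the union of the segments $[j-\frac12,j+\frac12] \times \{\theta\}$, over all black points $(j,\theta)$. Its boundary is a disjoint union of simple closed curves, made of $2t$ unit segments of constant angle and of arcs with constant $z \in \Z+\frac12$. Orient $\partial B$ so that $\theta$ increases along those arcs which have $B$ on the side of smaller~$z$. Since $B$ contains the left end of the cylinder and misses the right end, the total winding number of $\partial B$ is one. Therefore one component $\gamma$ has winding number one.

Lift $\gamma$ to an oriented line in the universal cover~$\R^2$. For $\theta \in \R$, let $(h(\theta),\theta)$ be the first point at which this line reaches the angle~$\theta$. These points advance along the line as $\theta$ increases, and they are permuted by the deck translation. So $h$ descends to a step function on $S^1$, of total variation at most~$2t$. At a generic first point, the angle is increasing along the line. Thus $(h(\theta)-\frac12,\theta)$ is black and $(h(\theta)+\frac12,\theta)$ is white. It follows that $f \leq h \leq g$, and that every rung met by the graph of $h$ is one of the $m-t$ rungs leaving~$Z$.

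Near the angle of each rung that is met, we have $h>f$, and we lower $h$ by one on a short interval. We also break any longer jumps into unit jumps. The result is a cut between $f$ and $g$ of size at most $t+(m-t)=m$. Hence $m \geq s$.
\end{proof}

We call a piece a \emph{passage} if it has $s \geq 1$ gates on each side, and $s$ disjoint threads joining left gate $a$ to right gate $a$, for $a=1,\ldots,s$. A product of passages is a passage. The next lemma is the reason for introducing stretches.

\begin{lemma} \label{passage}
Let $N$ be a passage whose left and right shapes agree. Then $PQ \preceq PNQ$, whenever the product $PNQ$ is defined.
\end{lemma}

\begin{proof}
Let the left gates of $N$ lie on the strands $c_1,\ldots,c_s$. Its right gates lie on the strands $c_1+L,\ldots,c_s+L$, for some $L \geq 1$. Delete all the rungs of $N$ that are not on the $s$ threads, to obtain a piece $N_0 \preceq N$. Every node of $N_0$ is on a thread. Thread $a$ has exactly two nodes on each of the strands $c_a,\ldots,c_a+L$: the point where it arrives, immediately followed by the point where it leaves. By $(*)$, these pairs of nodes are cyclically ordered according to~$a$. So the isomorphism class of $N_0$ is determined by the shape and by~$L$.

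Let $h$ be the common cut of $P$ and $Q$ in $PQ$. After stretching along $h$, the function $h+1$, with its descents slightly delayed, is an inner cut with all the new rungs on its left. Stretch along this cut, and repeat, $L$ times in all. The effect is to translate $Q$ by $L$ and to insert the word $\sigma_{c_a}\sigma_{c_a+1} \cdots \sigma_{c_a+L-1}$ at gate $a$, for every~$a$. The result has the form $PN_1Q$. Here $N_1$ consists of the new rungs, and is bounded by $h$, with its descents slightly advanced, and $h+L$, with its descents slightly delayed. The inserted words form disjoint threads of $N_1$, from left gate $a$ to right gate~$a$. By the first paragraph, $N_1$ is isomorphic to~$N_0$. Thus $PQ \preceq PN_0Q \preceq PNQ$.
\end{proof}

\section{Thin braids}

We use Higman's lemma in the following form~\cite{H}. If a set is well-quasi-ordered by $\preceq$, then so is the set of its finite sequences, where $(x_1,\ldots,x_m)$ precedes $(y_1,\ldots,y_n)$ if there is a strictly increasing map $\varphi$ with $x_a \preceq y_{\varphi(a)}$ for all~$a$. Finite unions and finite products of well-quasi-ordered sets are well-quasi-ordered, too.

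Fix $k \geq 2$. A \emph{grid} is a set of $k^2$ rungs, $k$ in each of $k$ consecutive columns, such that the rungs of any two adjacent columns alternate around their common strand. Up to isomorphism, it spells a word $(\sigma_a \sigma_{a+1} \cdots \sigma_{a+k-1})^k$. A piece is \emph{thin} if no subset of its rungs is a grid. For $1 \leq s \leq k$, let $\PP_s$ be the set of thin pieces $(f,W,g)$ with $|f|,|g|<k$, all of whose inner cuts have size at least~$s$.

\begin{lemma} \label{thin}
Each of the sets $\PP_k \subset \cdots \subset \PP_1$ is well-quasi-ordered by $\preceq$.
\end{lemma}

\begin{proof}
We proceed by descending induction on~$s$. Let $(f,W,g) \in \PP_k$, and suppose that $\min g-\max f \geq k+3$. Put $a=\max f+\frac32$. Since the rungs have distinct angles, there are cuts $f'$ with values in $\{a \pm \frac12\}$ and $g'$ with values in $\{a+k \pm \frac12\}$. All the cuts between $f'$ and $g'$ are inner, so they have size at least~$k$. By Lemma~\ref{menger}, the piece bounded by $f'$ and $g'$ has $k$ disjoint threads, from strand $a$ to strand $a+k$. By $(*)$, their rungs form a grid, a contradiction.

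Hence $\min g-\max f \leq k+2$. As $|f|,|g|<k$, the piece has at most $3k$ strands. Translate it so that $\min f=\frac12$, and list its rungs and gates by increasing angle, starting anywhere. For a rung, record its column; for a gate, record its side, number and strand. This gives a word over a finite alphabet that depends only on~$k$. Every infinite sequence in $\PP_k$ has an infinite subsequence whose terms have the same strands and the same set of gate letters. By Higman's lemma, one of their words is obtained from a later one by deleting letters. The deleted letters are rungs, so the two pieces are related by~$\preceq$.

Now let $s<k$, and assume that $\PP_{s+1}$ is well-quasi-ordered. It is enough to treat the pieces $P \in \PP_s \setminus \PP_{s+1}$. In such a piece, choose inner cuts $h_1 \ll \cdots \ll h_r$ of size $s$, with $r \geq 1$ as large as possible. They decompose $P$ as
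$$P=P_0P_1 \cdots P_r.$$
An inner cut of a factor is an inner cut of $P$, and by the maximality of $r$, its size is not~$s$. So all the factors belong to $\PP_{s+1}$. For $0<a<r$, every cut $h$ with $h_a \leq h \leq h_{a+1}$ is an inner cut of~$P$. By Lemma~\ref{menger}, the factor $P_a$ has $s$ disjoint threads. Number the gates of $h_1$ in cyclic order, and carry this numbering along the threads to $h_2,\ldots,h_r$. By $(*)$, it remains cyclic. With these numberings, $P_1,\ldots,P_{r-1}$ are passages.

Consider an infinite sequence of pieces decomposed in this way. By induction and Higman's lemma, the triples $(P_0,(P_1,\ldots,P_{r-1}),P_r)$ are well-quasi-ordered. So there are a term $P=P_0 \cdots P_r$, a later term $P'=P'_0 \cdots P'_{r'}$, and indices $0=\varphi(0)<\varphi(1)<\cdots<\varphi(r)=r'$, such that $P_a \preceq P'_{\varphi(a)}$ for all~$a$. In particular, the right shape of $P'_{\varphi(a)}$ is the left shape of $P'_{\varphi(a+1)}$. The product of the factors of $P'$ between these two, if there are any, is therefore a passage whose left and right shapes agree. By~\eqref{product} and repeated use of Lemma~\ref{passage},
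\[
P \preceq P'_{\varphi(0)}P'_{\varphi(1)} \cdots P'_{\varphi(r)} \preceq P'. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{fences} and~\ref{braids}]
Let $W_1,W_2,\ldots$ be non-split fences. Choose $k \geq 2$ at least as large as the number of strands and the number of rungs of~$W_1$. Then the word of $W_1$ is obtained from $(\sigma_1 \cdots \sigma_k)^k$ by deleting letters. If some $W_j$ with $j>1$ contains a grid, we can pass from $W_1$ to $W_j$ by adding empty strands on both sides, inserting rungs and applying isomorphisms. So $W_1 \preceq W_j$.

Otherwise, all the fences $W_2,W_3,\ldots$ are thin. A non-split fence has no constant inner cut, so they all belong to~$\PP_1$. Lemma~\ref{thin} provides $i<j$ with $W_i \preceq W_j$. This proves Theorem~\ref{fences}, and Theorem~\ref{braids} follows by Lemma~\ref{minor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forbidden}]
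Consider the non-split fences whose surfaces fail to have the given property. By Theorem~\ref{fences}, there are finitely many of them, $W_1,\ldots,W_r$, such that every other one lies above some~$W_i$. By Lemma~\ref{minor}, three conditions on a non-split fence $W$ are then equivalent: $\Sigma(W)$ fails to have the property; $W_i \preceq W$ for some $i$; and $\Sigma(W_i)<\Sigma(W)$ for some~$i$. The moves that define $\preceq$ never decrease the number of strands or rungs, and a stretch along $f$ adds $|f|$ rungs. So the second condition can be tested by a finite search among the words with at most as many strands and letters as~$W$.
\end{proof}

This proves that an algorithm exists for each property. It does not provide a way of finding the list $W_1,\ldots,W_r$.

\section{Basket surfaces}

Among surfaces of a fixed genus, the minor relation is strongly constrained by linking numbers. Let $F$ be a connected Seifert surface with Seifert form~$V$. We use the same letter $v$ for a boundary component of $F$ and for a real variable attached to it, and write $[v] \in H_1(F)$ for its class. Since the sum of these classes is zero, we have
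$$Q_F:=-V\Bigl(\sum_v v\,[v],\sum_v v\,[v]\Bigr)=\sum_{\{u,v\}} \lk(u,v)\,(u-v)^2.$$
We call a pair $uv$ with $\lk(u,v) \neq 0$ a positive or negative \emph{edge}, according to the sign, and say that $u$ and $v$ are neighbours.

\begin{lemma} \label{quotient}
Let $F'<F$ be connected Seifert surfaces of the same genus. Then there is a surjection $c$ from the boundary components of $F$ to those of $F'$, such that the substitution $v \mapsto c(v)$ turns $Q_F$ into $Q_{F'}$.
\end{lemma}

\begin{proof}
Place $F'$ in the interior of $F$, and cap off the boundary components of $F$ by abstract discs. The resulting closed surface has the same genus as $F'$. So the complement of $F'$ in it consists of discs, one for each component $v'$ of $\partial F'$. By incompressibility, each of these discs contains a cap. Put $c(v)=v'$ if $v$ lies in the disc of~$v'$. Then $[v']=\sum_{c(v)=v'}[v]$ in $H_1(F)$, and the Seifert form of $F'$ is the pull-back of that of~$F$.
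\end{proof}

Our examples are built on a well-known antichain of permutations~\cite{SB,AMR}. For $k \geq 5$ and $l=2k+5$, let $\tau_k$ be the permutation of $\{1,\ldots,l\}$ with successive values
$$2,3,5,1,\quad 7,4,\ \ 9,6,\ \ \ldots,\ \ 2k+3,2k,\quad 2k+4,2k+5,2k+2.$$
The inversion graph of a permutation joins two values if the larger one comes first. For $\tau_k$, this graph is a tree $T_k$: the path $1,5,4,7,6,\ldots,2k+3,2k+2$, with two extra leaves at each end. Its two vertices of degree three are at distance~$2k$. So $T_{k'}$ is not isomorphic to a subgraph of $T_k$, unless $k'=k$.

Put $m=2l+1$. Let $\pi_1,\ldots,\pi_m$ be the sequence that consists of the number~$3$, followed by two copies of $\tau_k$, and put $\pi_{m+1}=l$. In a square, draw horizontal chords $b_1,\ldots,b_l$ and vertical chords $a_1,\ldots,a_{m+1}$, each family being numbered consecutively from one side to the opposite one. Plumb positive Hopf bands along these chords, all on top of the square, in the following order: first $b_1$, then the $a_i$ with $\pi_i=1$, then $b_2$, then the $a_i$ with $\pi_i=2$, and so on. The result is a positive basket~$F_k$. We will specify in a moment from which side the $a_i$ are numbered.

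The boundary of $F_k$ has a component $x_i$ between $a_i$ and $a_{i+1}$, for $1 \leq i \leq m$, and a component $y_j$ between $b_j$ and $b_{j+1}$, for $1 \leq j<l$. There is one more component, through the four corners of the square, which we denote by $x_0=x_{m+1}=y_0=y_l$. With $m+l$ boundary components and Euler characteristic $-(m+l)$, the surface $F_k$ has genus one.

Denote the cores of the Hopf bands by $a_i,b_j$ as well, oriented so that $[x_i]=a_i-a_{i+1}$ and $[y_j]=b_j-b_{j+1}$. Each core has $V=-1$ with itself, and $V$ vanishes between the cores of disjoint chords. For crossing chords, $V(a_i,b_j)-V(b_j,a_i)$ is the intersection number, which is independent of $i,j$. One of its two terms vanishes, and the order of plumbing decides which. Hence there is a sign $\epsilon$ with
$$V(a_i,b_j)+V(b_j,a_i)=\begin{cases} \epsilon & \text{if } j \leq \pi_i,\\ -\epsilon & \text{if } j>\pi_i. \end{cases}$$
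Numbering the vertical chords from the other side reverses their orientations, and changes~$\epsilon$. We choose the side for which $\epsilon=1$.

\begin{lemma} \label{form}
We have
\begin{equation} \label{Q}
Q_{F_k}=\sum_{j=1}^{l}(y_j-y_{j-1})^2+\sum_{i=1}^{m}2(x_i-x_{i-1})(x_i-y_{\pi_i}).
\end{equation}
The square of every variable has coefficient~$2$, and all non-zero linking numbers are $\pm 1$. The positive edges are $y_{j-1}y_j$, $x_{i-1}x_i$ and $x_iy_{\pi_i}$, and the negative edges are the $m$ distinct pairs $x_{i-1}y_{\pi_i}$, where $1 \leq j \leq l$ and $1 \leq i \leq m$. Every $y_j$ has at least six neighbours.
\end{lemma}

\begin{proof}
The class $\sum_v v\,[v]$ equals $\sum_{i=1}^{m+1}(x_i-x_{i-1})a_i+\sum_{j=1}^l(y_j-y_{j-1})b_j$. Therefore
$$Q_{F_k}=\sum_{j=1}^{l}(y_j-y_{j-1})^2+\sum_{i=1}^{m+1}(x_i-x_{i-1})\bigl(x_i-x_{i-1}-2y_{\pi_i}+2y_0\bigr).$$
The summand $2y_0$ can be dropped, since $\sum_i(x_i-x_{i-1})=0$. Adding $\sum_i(x_i^2-x_{i-1}^2)=0$ gives~\eqref{Q}, as the term with $i=m+1$ then vanishes. The linking numbers are read off from the identity
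\begin{equation} \label{triangle}
2(v-u)(v-w)=(v-u)^2+(v-w)^2-(u-w)^2.
\end{equation}
All the listed pairs are distinct, because $\pi_1=3$, $\pi_2=2$, and consecutive terms of $\pi_1,\ldots,\pi_m$ differ. Every $j$ occurs at least twice in this sequence, which gives $y_j$ four neighbours besides $y_{j \pm 1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{baskets}]
Suppose that $F_{k'}<F_k$, with $k,k' \geq 5$. We show that $k=k'$. We mark the data of $F_{k'}$ by primes, and think of the map $c$ from Lemma~\ref{quotient} as a colouring, with the components of $\partial F_{k'}$ as colours. Let $Y$ be the set of colours of $y_1,\ldots,y_l$, and let $X$ be the set of the other colours. Call $i \in \{1,\ldots,m\}$ active if $c(x_i)$ differs from both $c(x_{i-1})$ and $c(y_{\pi_i})$. After the substitution, the $i$-th term of the second sum in~\eqref{Q} vanishes, unless $i$ is active. In that case, it contributes $2$ to the coefficient of $c(x_i)^2$. No term of~\eqref{Q} contributes negatively to the coefficient of a square, and all these coefficients are equal to~$2$ in $Q_{F_{k'}}$.

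Let $v \in X$. Every index $i$ with $c(x_i)=v \neq c(x_{i-1})$ is active, and there is such an index, since $c$ is surjective and $c(x_0) \in Y$. Hence there is exactly one, which we call $i(v)$. The indices $i$ with $c(x_i)=v$ thus form an interval starting at $i(v)$. It follows that $v$ occurs in at most two non-vanishing terms, and has at most four neighbours. By Lemma~\ref{form}, all the $y'_j$ lie in~$Y$. In particular, $X \subset \{x'_1,\ldots,x'_{m'}\}$.

Every maximal monochromatic interval of the cyclic sequence $y_1,\ldots,y_l$ contributes $2$ to the coefficient of the square of its colour. So each colour of $Y$ occupies a single interval, and the only active indices are the $i(v)$ with $v \in X$. The intervals arrange $Y$ in a cycle~$C$. For $v \in X$, put $p(v)=c(x_{i(v)-1})$ and $t(v)=c(y_{\pi_{i(v)}}) \in Y$. By~\eqref{triangle},
$$Q_{F_{k'}}=\sum_{uw \in C}(u-w)^2+\sum_{v \in X}\Bigl((v-p(v))^2+(v-t(v))^2-(p(v)-t(v))^2\Bigr).$$
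There are $|X| \leq m'$ squares with a minus sign here, and they have to account for $m'$ negative edges. Therefore $X=\{x'_1,\ldots,x'_{m'}\}$, and no cancellation takes place. The positive edges of $F_{k'}$ are thus exactly the edges of $C$ and the pairs $\{v,p(v)\}$, $\{v,t(v)\}$ with $v \in X$.

Comparing the positive edges inside $Y$, we see that $C$ is the cycle $y'_1,\ldots,y'_{l'}$, traversed in one of the two directions. Next, $x'_1$ has two positive edges to $Y$, so $p(x'_1) \in Y$. The edge $x'_1x'_2$ then forces $p(x'_2)=x'_1$. By induction, we obtain
$$p(x'_r)=x'_{r-1}, \qquad t(x'_r)=y'_{\pi'_r} \qquad (2 \leq r \leq m').$$
The first equation implies $1 \leq i(x'_1)<i(x'_2)<\cdots<i(x'_{m'})$. The second then says that the colours of $y_{\pi_2},\ldots,y_{\pi_m}$ contain $y'_{\pi'_2},\ldots,y'_{\pi'_{m'}}$ as a subsequence. Both sequences consist of two equal halves. Either the first half of the subsequence lies in the first half of the sequence, or its second half lies in the second half. In both cases, there are positions $r_1<\cdots<r_{l'}$ with
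$$c(y_{\tau_k(r_a)})=y'_{\tau_{k'}(a)} \qquad (1 \leq a \leq l').$$

Let $\rho$ be the permutation of $\{1,\ldots,l'\}$ whose values are in the same relative order as $\tau_k(r_1),\ldots,\tau_k(r_{l'})$. By our description of $C$, we have $\rho=d \circ \tau_{k'}$, where $d$ preserves or reverses the cyclic order of $\{1,\ldots,l'\}$. The inversion graph of $\rho$ is isomorphic to a subgraph of $T_k$, so its degrees are at most three. Now $\rho(a)-a$ is the number of smaller values after $\rho(a)$, minus the number of larger values before it. Hence $|\rho(a)-a| \leq 3$. The same holds for $\tau_{k'}$, so $d$ moves every number by at most six. In particular, $d^{-1}(1) \leq 7$ and $d^{-1}(l') \geq l'-6 \geq 9$. These two numbers are cyclically adjacent, so they are $1$ and $l'$, and $d$ is the identity. We conclude that $\rho=\tau_{k'}$. Thus $T_{k'}$ is isomorphic to a subgraph of $T_k$, and $k=k'$.
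\end{proof}

\begin{rem} \label{planar}
Positive baskets of genus zero are well-quasi-ordered. Indeed, their chords can be taken pairwise disjoint, so the surface is determined by the dual plane tree of the chord diagram. Deleting a chord contracts an edge of this tree, and the claim follows from Kruskal's theorem for plane trees~\cite{K}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMR} M.~D.~Atkinson, M.~M.~Murphy, N.~Ru\v{s}kuc: \emph{Partially well-ordered closed sets of permutations}, Order~19 (2002), 101--113.

\bibitem{BD} S.~Baader, P.~Dehornoy: \emph{Minor theory for surfaces and divides of maximal signature}, arXiv:1211.7348.

\bibitem{BDL} S.~Baader, P.~Dehornoy, L.~Liechti: \emph{Minor theory for quasipositive surfaces}, in: Essays in Geometry, IRMA Lect. Math. Theor. Phys.~34, EMS Press (2023), 351--357.

\bibitem{BFLL} S.~Baader, P.~Feller, L.~Lewark, L.~Liechti: \emph{On the topological 4-genus of torus knots}, Trans. Amer. Math. Soc.~370 (2018), 2639--2656.

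\bibitem{Ban} I.~Banfield: \emph{Almost all strongly quasipositive braid closures are fibered}, arXiv:1610.09664.

\bibitem{BC} J.~Breen, M.~Capovilla-Searle: \emph{Quasipositive fiber surfaces are not well-quasi-ordered}, arXiv:2509.22608.

\bibitem{CKK} D.~Cavallaro, K.~Kawarabayashi, S.~Kreutzer: \emph{Well-quasi-ordering Eulerian digraphs: bounded carving width}, arXiv:2605.07468.

\bibitem{DLM} P.~Dehornoy, C.~Lunel, A.~de~Mesmay: \emph{Hopf arborescent links, minor theory, and decidability of the genus defect}, arXiv:2312.09094.

\bibitem{GGW} J.~F.~Geelen, A.~M.~H.~Gerards, G.~Whittle: \emph{Branch-width and well-quasi-ordering in matroids and graphs}, J. Combin. Theory Ser.~B~84 (2002), 270--290.

\bibitem{H} G.~Higman: \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3)~2 (1952), 326--336.

\bibitem{K} J.~B.~Kruskal: \emph{Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture}, Trans. Amer. Math. Soc.~95 (1960), 210--225.

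\bibitem{Li} L.~Liechti: \emph{On the genus defect of positive braid knots}, Algebr. Geom. Topol.~20 (2020), 403--428.

\bibitem{LM} C.~Lunel, C.~Maria: \emph{Well-quasi-orders on embedded planar graphs}, arXiv:2512.04074.

\bibitem{RS} N.~Robertson, P.~D.~Seymour: \emph{Graph minors. IV. Tree-width and well-quasi-ordering}, J. Combin. Theory Ser.~B~48 (1990), 227--254.

\bibitem{Ru1} L.~Rudolph: \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv.~58 (1983), 1--37.

\bibitem{Ru2} L.~Rudolph: \emph{Hopf plumbing, arborescent Seifert surfaces, baskets, espaliers, and homogeneous braids}, Topology Appl.~116 (2001), 255--277.

\bibitem{SB} D.~A.~Spielman, M.~B\'ona: \emph{An infinite antichain of permutations}, Electron. J. Combin.~7 (2000), N2.

\bibitem{St} J.~R.~Stallings: \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math.~32, Part~2, Amer. Math. Soc. (1978), 55--60.

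\end{thebibliography}

\end{document}
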